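\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Finiteness in Pillai's problem for Lucas sequences]{Finiteness and uniformity in Pillai's problem for Lucas sequences of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $V_n-b^m=c$, where $V_n$ runs through the Lucas sequences of the second kind whose characteristic polynomial $X^2-AX+B$ has real irrational roots. For fixed $b\geq2$ and $\epsilon>0$ we prove that only finitely many triples $(A,B,c)$ with $|B|<A^{2-\epsilon}$ give more than two solutions. Heintze and Ziegler obtained such a result for $|B|\ll A$. We also show that, outside an effectively computable finite set of quadruples $(A,B,b,c)$, there are at most three solutions in a still larger range of $B$, and at most two if $|B|<A$.
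\end{abstract}

\maketitle

\section{Introduction}

Pillai \cite{Pillai} showed that for coprime integers $a,b\geq2$ and large $c$ the equation $a^n-b^m=c$ cannot have two solutions. Bennett \cite{Bennett} proved that it never has three, whatever $a,b\geq2$ and $c\geq1$ are.

Beginning with Ddamulira, Luca and Rakotomalala \cite{DLR}, many authors have replaced the powers by terms of linear recurrence sequences. Chim, Pink and Ziegler \cite{CPZ} treated two fixed sequences in general. Results in the spirit of Bennett's theorem, where the sequences may vary, are more recent. Batte et al.\ \cite{Batte} considered $F_n-p^m=c$ for all primes $p$. Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ} showed, for a fixed sequence $(U_n)$ and large $b$, that $U_n-b^m=c$ has at most two solutions with large $n$. One of their hypotheses is that the dominant root and its coefficient are multiplicatively independent, and this excludes Lucas sequences of the second kind.

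Heintze and Ziegler \cite{HZ} fixed $b$ instead and considered
\begin{equation}\label{eq:main}
V_n-b^m=c,
\end{equation}
where $V_n$ is the Lucas sequence of the second kind attached to a varying polynomial $X^2-AX+B$. They assumed that $b\geq3$ or $c\geq0$, and that there are three solutions, with indices $n_1>n_2>n_3$. If $|B|<A^{2-\epsilon}$, $A\geq32^{1/\epsilon}$ and $n_3\geq3/(2\epsilon)$, they obtained an explicit bound of the shape
\[
n_1\ll_\epsilon(\log b)^4(\log\log 3b)^4
\]
\cite[Theorem 1]{HZ}, and they pointed out that their method gives no bound for $A$ and $B$. They bounded $A$ under the stronger hypothesis $|B|<\kappa A$ with $\kappa$ fixed \cite[Theorem 2]{HZ}.

In this paper we prove finiteness in the whole range $|B|<A^{2-\epsilon}$, without any of the side conditions. We also obtain effective results in which the sequence and the base vary at the same time.

\section{Notation and main results}

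We call a pair of integers $(A,B)$ \emph{admissible} if $A>0$, $\gcd(A,B)=1$, and $A^2-4B$ is positive and not a square. These are the standing assumptions of \cite{HZ}. We put
\[
\alpha=\frac{A+\sqrt{A^2-4B}}2,\qquad \beta=\frac{A-\sqrt{A^2-4B}}2,\qquad V_n=\alpha^n+\beta^n .
\]
Throughout, $b\geq2$ and $c$ are integers. A \emph{solution} of \eqref{eq:main} is a pair of integers $(n,m)$ with $n\geq1$ and $m\geq0$. Several solutions $(n_i,m_i)$ are always numbered so that $n_1>n_2>\cdots$.

\begin{theorem}\label{th:finite}
Let $0<\epsilon<1$ and let $S$ be a finite set of primes. There are only finitely many quadruples $(A,B,b,c)$ such that $(A,B)$ is admissible, $|B|<A^{2-\epsilon}$, all prime factors of $b$ lie in $S$, and \eqref{eq:main} has more than two solutions.
\end{theorem}

\begin{remark}
The number two is best possible for every $b$. If $b^j\geq3$, the pair $(A,B)=(b^j-2,\,3-2b^j)$ is admissible, and for $c=-2$ we have the solutions $(1,j)$ and $(2,2j)$.

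The restriction on $B$ cannot be dropped altogether. For odd $j\geq1$ the pair $(2,1-2^j)$ is admissible, and for $b=2$, $c=2-2^{j+1}$ we have the three solutions $(1,j+1)$, $(2,j+2)$, $(3,j+3)$.
\end{remark}

The remaining results are effective. The first is uniform in $b$ and only requires
\begin{equation}\label{eq:H}
|B|\leq KA^2\exp\bigl(-\sqrt{\log A}\bigr)
\end{equation}
for some $K\geq1$. Note that $|B|<A^{2-\epsilon}$ implies \eqref{eq:H} with $K=e^{1/(4\epsilon)}$.

\begin{theorem}\label{th:uniform}
There is an effectively computable $C_1=C_1(K)$ with the following property. Let $(A,B)$ be admissible and satisfy \eqref{eq:H}, and let $\max\{A,b,|c|\}>C_1$. Then \eqref{eq:main} has at most three solutions. If it has three, then one of the following holds:
\begin{itemize}
\item[(I)] $m_1/n_1=m_2/n_2\neq m_3/n_3$;
\item[(II)] $b=2$, $m_2=m_3+1$ and $m_1/n_1=m_3/n_2$.
\end{itemize}
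\end{theorem}

Next, we reduce the dependence on $b$ in both bounds of \cite{HZ} to a single factor $\log b$.

\begin{theorem}\label{th:bounds}
Let $0<\epsilon<1$. There is an effectively computable $C_2=C_2(\epsilon)$ such that, if $(A,B)$ is admissible, $|B|<A^{2-\epsilon}$ and \eqref{eq:main} has three solutions, then
\[
n_1\leq C_2\log b\qquad\text{and}\qquad \log A\leq C_2\log b\,\log\bigl(2+|B|/A\bigr).
\]
\end{theorem}

The second inequality bounds $A$ effectively not only for $|B|<\kappa A$, but also for $|B|\leq A^{1+\eta/\log b}$, where $\eta>0$ is a small absolute constant. For quadratic Pisot numbers we get an analogue of Bennett's theorem up to finitely many exceptions.

\begin{corollary}\label{cor:pisot}
There is an effectively computable absolute constant $C_3$ with the following property. Let $(A,B)$ be admissible with $|\beta|<1$; this holds in particular if $|B|<A$. If $\max\{A,b,|c|\}>C_3$, then \eqref{eq:main} has at most two solutions.
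\end{corollary}

\begin{remark}
The proof of Theorem \ref{th:finite} uses the Subspace Theorem and is ineffective. We have not been able to remove the set $S$ from it; Theorem \ref{th:uniform} shows that only case (I) stands in the way. Unlike \cite{HZ}, we do not compute numerical values of the constants.
\end{remark}

The paper is organized as follows. Sections \ref{sec:aux} and \ref{sec:tools} contain preliminaries. Section \ref{sec:first} gives a first bound for the exponents by the method of \cite{CPZ,HZ}. In Section \ref{sec:elim} we eliminate the larger of $\log\alpha$ and $\log b$ from two linear forms. The elimination of $\log\alpha$ comes from \cite{HZ}, and that of $\log b$ from \cite{HTVZ}. This leaves two degenerate cases, both of which already appear in \cite{HZ}. We analyse them in Section \ref{sec:deg} and deduce the effective results in Section \ref{sec:eff}. In Sections \ref{sec:padic} and \ref{sec:finite} we expand $A$ into a real or $p$-adic series in powers of $b$. By a method of Corvaja and Zannier \cite{CZ}, infinitely many exceptions would force the series to terminate, and we show that it does not.

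\section{Elementary properties of the sequences}\label{sec:aux}

Until the end of Section \ref{sec:eff}, the pair $(A,B)$ is admissible and satisfies \eqref{eq:H}. The constants implied by $O$, $\ll$ and $\asymp$ are effectively computable and depend only on $K$ and on the parameters shown as subscripts. We have $\alpha>|\beta|$, $\alpha>1.6$ and $A/2<\alpha\ll A$. Since $\alpha$ and $\beta$ are conjugate, no positive power of $\alpha$ is rational. The numbers $(\alpha-1)(\beta-1)$ and $(\alpha+1)(\beta+1)$ are nonzero integers, so
\begin{equation}\label{eq:beta1}
\bigl||\beta|-1\bigr|\geq 1/(\alpha+1).
\end{equation}
Put $\gamma=\alpha/\max\{1,|\beta|\}>1$.

\begin{lemma}\label{lem:gamma}
There is an effectively computable $\sigma=\sigma(K)\in(0,1]$ with $\log\gamma\geq\sigma\sqrt{\log\alpha}$. If $|B|<A^{2-\epsilon}$, then $\gamma\geq\alpha^\vartheta$ with an effectively computable $\vartheta=\vartheta(\epsilon)>0$.
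\end{lemma}

\begin{proof}
We have $\alpha/|\beta|=\alpha^2/|B|>A^2/(4|B|)$. For large $A$ this gives the claims with $\sigma=1/2$ and $\vartheta=\epsilon/2$. Finitely many pairs remain, and each has $\gamma>1$.
\end{proof}

\begin{lemma}\label{lem:size}
We have $V_n\asymp\alpha^n$ for $n\geq0$. If $(n,m)$ and $(n',m')$ are solutions of \eqref{eq:main} with $n>n'$, then $m>m'$ and $b^m\asymp\alpha^n$.
\end{lemma}

\begin{proof}
The first claim follows from $\log\gamma\gg1$. Let $i\geq1$. If $A\geq3$, the relation $2V_{i+1}-AV_i=(\alpha-\beta)(\alpha^i-\beta^i)>0$ gives $V_{i+1}>\frac32V_i$. If $A\leq2$, then $B<0$ and $\alpha\ll1$, and the recurrence gives $V_{i+1}-V_i\geq V_{i-1}$. In both cases $V_{i+1}-V_i\gg\alpha^{i+1}$. Hence $b^m-b^{m'}=V_n-V_{n'}$ is positive and $\asymp\alpha^n$.
\end{proof}

\section{Tools from Diophantine approximation}\label{sec:tools}

Let $h$ be the absolute logarithmic height and $h^*=\max\{1,h\}$. Then $h^*(\alpha)\asymp\log\alpha$ and $h^*(b)\asymp\log b$. We use the following consequence of Waldschmidt's estimates \cite{Wa}, as stated in \cite[Theorem 1.1]{Bu}.

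\begin{lemma}\label{lem:baker}
Let $\eta_1,\dots,\eta_N$ be positive elements of a real quadratic field, let $b_1,\dots,b_N$ be integers with $b_N\neq0$, and assume that $\Lambda=\sum_ib_i\log\eta_i\neq0$. Then
\[
\log|\Lambda|\geq-C(N)\,h^*(\eta_1)\cdots h^*(\eta_N)\log B',
\]
where $C(N)$ is effectively computable and
\[
B'=\max\Bigl\{3,\ \max_{i<N}\Bigl(\frac{|b_N|}{h^*(\eta_i)}+\frac{|b_i|}{h^*(\eta_N)}\Bigr)\Bigr\}.
\]
\end{lemma}

We also need the Subspace Theorem of Schmidt and Schlickewei, see \cite[Section 7.2]{BG}. Here $H$ is the projective height and $|p|_p=1/p$.

\begin{lemma}\label{lem:subspace}
Let $S$ be a finite set of primes and $\eta>0$. For each $v\in S\cup\{\infty\}$ let $L_{v,1},\dots,L_{v,N}$ be linearly independent linear forms in $N$ variables whose coefficients lie in $\overline{\Q}_v$ and are algebraic over $\Q$. Then the nonzero vectors $\mathbf x\in\Q^N$ with $S$-integral coordinates and $\prod_v\prod_i|L_{v,i}(\mathbf x)|_v\leq H(\mathbf x)^{-\eta}$ lie in finitely many proper subspaces of $\Q^N$.
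\end{lemma}

\section{A bound for the exponents in terms of $\log\alpha$ and $\log b$}\label{sec:first}

From now on we assume that \eqref{eq:main} has three solutions. We write
\begin{gather*}
k=n_1-n_2,\qquad l=n_2-n_3,\qquad \Lambda_i=n_i\log\alpha-m_i\log b,\\
M=\max\{n_1,m_1\},\qquad T=\max\{3,\log\alpha,\log b\}.
\end{gather*}
No $\Lambda_i$ vanishes. By Lemma \ref{lem:size} we have $\Lambda_1,\Lambda_2=O(1)$ and $|c|\ll\alpha^{n_2}$. Thus $b^{m_1}=\alpha^{n_1}+\beta^{n_1}-c$ yields
\begin{equation}\label{eq:L1}
|\Lambda_1|\ll\gamma^{-n_1}+\alpha^{-k}\ll\gamma^{-k}.
\end{equation}

\begin{proposition}\label{prop:M}
We have $M\ll T^7$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:baker} and \eqref{eq:L1} give $k\ll T^2\log M$. Since $b^{m_1-m_2}\asymp\alpha^k$, the number $\eta_3=(b^{m_1-m_2}-1)/(\alpha^k-1)$ satisfies $h^*(\eta_3)\ll T^3\log M$. The form $\Lambda=m_2\log b-n_2\log\alpha+\log\eta_3$ is $O(1)$, and
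\[
e^\Lambda-1=\frac{\beta^{n_1}-\beta^{n_2}}{\alpha^{n_1}-\alpha^{n_2}}.
\]
Hence $0<|\Lambda|\ll\gamma^{-n_1}$, and Lemma \ref{lem:baker} gives $n_1\ll T^5(\log M)^2$. As $m_1\ll n_1T$, we get $M\ll T^6(\log M)^2$, which implies the claim.
\end{proof}

So a bound for $T$ gives bounds for $A$, $|B|$, $b$, $|c|$ and $M$. In what follows we therefore assume that \emph{$T$ exceeds a large effectively computable constant depending on $K$}. Put
\[
\delta=\exp\bigl(-\sigma\sqrt T\bigr).
\]
Then $M\delta$ is as small as we please. Both $\alpha^{n_2}\asymp b^{m_2}$ and $\alpha^k\asymp b^{m_1-m_2}$ are $\gg\max\{\alpha,b\}=e^T$. Since $i\log\gamma\geq\sigma\sqrt{i\log\alpha}$ for $i\geq1$, we obtain
\begin{equation}\label{eq:delta}
\gamma^{-n_2}\ll\delta,\qquad\alpha^{-k}\leq\gamma^{-k}\ll\delta,\qquad|\Lambda_1|\ll\delta .
\end{equation}

\section{Eliminating the larger logarithm}\label{sec:elim}

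\begin{proposition}\label{prop:cases}
Either $n_1m_2=n_2m_1$, or {\rm(II)} holds.
\end{proposition}

\begin{proof}
Assume that $D=n_1m_2-n_2m_1\neq0$, and put $j=m_2-m_3$. From $V_{n_2}-V_{n_3}=b^{m_2}-b^{m_3}$ and \eqref{eq:delta} we get
\[
\Lambda_2=\log(1-b^{-j})-\log(1-\alpha^{-l})+O(\delta).
\]

First let $\alpha>b$. Then $\alpha^{-l}\leq\delta$, and the identity $n_2\Lambda_1-n_1\Lambda_2=D\log b$ gives
\[
D\log b+n_1\log(1-b^{-j})=O(M\delta).
\]
Since $D\neq0$, this forces $b^j\ll M$. So $b$ and $1-b^{-j}$ have height $O(\log T)$. By Lemma \ref{lem:baker} the left hand side is either zero or at least $\exp(-O((\log T)^3))$ in absolute value. As $T$ is large, it is zero. Hence $(b^j-1)^{n_1}=b^{jn_1-D}$. This is possible only if $b^j=2$ and $D=n_1$, which is (II).

Now let $b>\alpha$. Then $b^{-j}\leq\delta$, and $m_2\Lambda_1-m_1\Lambda_2=D\log\alpha$ gives
\[
D\log\alpha-m_1\log(1-\alpha^{-l})=O(M\delta).
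\]
As before, $\alpha^l\ll M$ and the left hand side vanishes, that is, $(1-\alpha^{-l})^{m_1}=\alpha^D$. If a prime ideal divided $\alpha$, comparing valuations would give $D=-lm_1$ and then $\alpha^l=2$, which is false. So $\alpha$ is a unit and $|\beta|=1/\alpha$. Moreover $\alpha^{n_3}\gg b^{m_2}/M\geq b^{m_3}e^T/M$. Consequently $|\beta|^{n_3}<1/2$ and $c=V_{n_3}-b^{m_3}>1$. The number $w=\alpha^{n_1/m_1}$ satisfies $w^{m_2}=\alpha^{n_2+D/m_1}=\alpha^{n_2}-\alpha^{n_3}$. Therefore
\[
b^{m_2}=w^{m_2}+\beta^{n_2}-\beta^{n_3}+b^{m_3}>w^{m_2},\qquad b^{m_1}=w^{m_1}+\beta^{n_1}-c<w^{m_1}.
\]
These two inequalities contradict each other.
\end{proof}

\section{The two degenerate cases}\label{sec:deg}

Put $y=b^{m_1/n_1}$ and $E_i=\alpha^{n_i}-y^{n_i}$. Since $\log(\alpha/y)=\Lambda_1/n_1$, we have
\begin{equation}\label{eq:E}
E_i=\frac{n_i}{n_1}\Lambda_1\alpha^{n_i}(1+O(\delta))\qquad(i=1,2,3).
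\end{equation}

\subsection{The case $n_1m_2=n_2m_1$}

\begin{lemma}\label{lem:I}
If $n_1m_2=n_2m_1$, then {\rm(I)} holds, and
\begin{gather*}
E_1=(\beta^{n_2}-\beta^{n_1})(1+O(\delta)),\qquad |E_2|+|E_3|\ll|\beta|^{n_2}\gamma^{-k},\\
|\Lambda_1|\ll\gamma^{-n_1},\qquad c=\beta^{n_2}(1+O(\delta)).
\end{gather*}
\end{lemma}

\begin{proof}
We have $c=E_1+\beta^{n_1}=E_2+\beta^{n_2}$, and \eqref{eq:E} gives $|E_2|+|E_3|\ll\alpha^{-k}|E_1|$. By \eqref{eq:delta} and \eqref{eq:E}, the four estimates follow in the order stated.

It remains to show that $b^{m_3}\neq y^{n_3}$. Otherwise we also have $c=E_3+\beta^{n_3}$, so
\[
\bigl||\beta|^{-1}-1\bigr|\leq|\beta^{-l}-1|=|\beta|^{-n_2}|E_2-E_3|\ll\gamma^{-k}.
\]
Thus $|\beta|<2$ and $\gamma>\alpha/2$, and \eqref{eq:beta1} gives $\gamma^k\ll\alpha$. By \eqref{eq:delta}, $\alpha$ is large, and hence $k=1$. Then $y=b^{m_1-m_2}$ is an integer, and so
\[
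1\leq|(y-\alpha)(y-\beta)|\ll\alpha^2|\Lambda_1|\ll\alpha^2\gamma^{-3}\ll1/\alpha ,
\]
a contradiction.
\end{proof}

\subsection{The case $b=2$, $m_2=m_3+1$}

\begin{lemma}\label{lem:II}
In case {\rm(II)} we have $\alpha^{n_3}\ll|\beta|^{n_2}$ and $|\Lambda_1|\ll\gamma^{-n_1/3}$.
\end{lemma}

\begin{proof}
Here $T=\log\alpha$ and $V_{n_2}-V_{n_3}=2^{m_3}=y^{n_2}$. Hence $E_2+\beta^{n_2}=V_{n_3}$ and $E_1+\beta^{n_1}=c$, where $-c=y^{n_2}-V_{n_3}$ is positive and $\asymp\alpha^{n_2}$. By \eqref{eq:E}, the quotient $q=E_2/E_1$ is positive and $\asymp(n_2/n_1)\alpha^{-k}$. Eliminating $E_1$ and $E_2$, we find
\[
\beta^{n_2}(1-q\beta^k)=V_{n_3}+q|c|.
\]
As $q\beta^k=O(\delta)$, this gives $|\beta|^{n_2}\gg\alpha^{n_3}+\alpha^{n_2-k}/n_1$, and the first claim follows. We also get $\gamma^{n_2}\ll n_1\alpha^k\leq\alpha^{2k}$, so $\gamma^{n_1}\ll\alpha^{3k}$. Now \eqref{eq:L1} gives the second claim.
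\end{proof}

\subsection{Consequences in both cases}

\begin{proposition}\label{prop:theta}
Assume that $\gamma\geq\alpha^\vartheta$ with $\vartheta>0$. Then
\[
n_1\ll_\vartheta\log b\qquad\text{and}\qquad\alpha^{n_3}\ll_\vartheta|\beta|^{n_2},
\]
and in case {\rm(I)} also $b^{m_3}\ll_\vartheta|\beta|^{n_2}$. If all prime factors of $b$ lie in a finite set $S$, then $n_1\ll_{\vartheta,S}1$.
\end{proposition}

\begin{proof}
By the last two lemmas, $|\Lambda_1|\ll\alpha^{-\vartheta n_1/3}$. Since $m_1/\log\alpha\ll n_1/\log b$, Lemma \ref{lem:baker} gives $n_1/\log b\ll_\vartheta\log(3+n_1/\log b)$. Hence $n_1\ll_\vartheta\log b$. If we write $\Lambda_1$ as a linear form in the $\log p$ with $p\in S$ and in $\log\eta_N=\log\alpha$, then $B'\ll n_1$. This gives $n_1\ll_{\vartheta,S}\log n_1$ and proves the last claim.

The remaining claims only need proof in case (I). There
\[
|\log(b^{m_3}/y^{n_3})|=|n_1m_3-n_3m_1|\,\frac{\log b}{n_1}\gg_\vartheta1 .
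\]
By Lemma \ref{lem:I} the integer $c$ is not zero, so $|\beta|^{n_2}\gg1$ and $|\beta|^{n_3}\ll|\beta|^{n_2}$. Therefore
\[
\max\{y^{n_3},b^{m_3}\}\ll_\vartheta|y^{n_3}-b^{m_3}|=|c-\beta^{n_3}-E_3|\ll|\beta|^{n_2}.
\]
Since $y^{n_3}\asymp\alpha^{n_3}$, we are done.
\end{proof}

\section{Proof of the effective results}\label{sec:eff}

Recall that Proposition \ref{prop:M} settles everything when $T$ is bounded.

\begin{proof}[Proof of Theorem \ref{th:bounds}]
By Lemma \ref{lem:gamma} and Proposition \ref{prop:theta} we have $n_1\ll_\epsilon\log b$ and $A\ll_\epsilon|\beta|^{n_2}\leq(2|B|/A)^{n_2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pisot}]
If $|B|<A$, then $X^2-AX+B$ changes sign between $-1$ and $1$, so $|\beta|<1$. If $|\beta|<1$, then $|B|\leq A$ and $\gamma=\alpha$, so we may take $K=2$ and $\vartheta=1$. Proposition \ref{prop:theta} gives $\alpha\ll|\beta|^{n_2}<1$. Thus $\alpha\ll1$, and then $n_2\ll1$ by \eqref{eq:beta1}. Hence $e^T\ll\alpha^{n_2}\ll1$.
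\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
By Proposition \ref{prop:cases} and Lemma \ref{lem:I}, any three solutions satisfy (I) or (II). Suppose that there are four solutions. By Lemma \ref{lem:size}, $b^{m_2-m_3}\asymp\alpha^{n_2-n_3}$, and this quantity is $\gg e^T$. So the solutions numbered $1,2,3$ satisfy (I). Then those numbered $1,3,4$ do not satisfy (I), and therefore satisfy (II). This means that $b=2$, $T=\log\alpha$, $2^{m_4}=y^{n_3}$ and $2^{m_3}=2y^{n_3}$. Hence
\begin{equation}\label{eq:four}
\beta^{n_2}+E_2=c=-\alpha^{n_3}+\beta^{n_3}+2E_3,\qquad\beta^{n_3}+E_3=\alpha^{n_4}+\beta^{n_4}.
\end{equation}
In particular $|\beta|^{n_2}\asymp|c|\asymp\alpha^{n_3}$. If $|\beta|\leq\sqrt\alpha$, then $n_1\ll1$ by Proposition \ref{prop:theta}. So in any case $\log|\beta|\gg T$, and $1/|\beta|\ll\delta$.

Put $\rho=\beta/\alpha$, so that $|\rho|\leq\delta$. By Lemma \ref{lem:I} and \eqref{eq:E},
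\[
E_i=-\frac{n_i}{n_1}\beta^{n_i}\rho^{n_1-n_i}(1+O(\delta))\qquad(i=1,2,3).
\]
Let $r=|\rho|^{\min\{k,n_4\}}$. Taking logarithms of absolute values in \eqref{eq:four} gives
\begin{align*}
n_2\log|\beta|-n_3\log\alpha&=\frac{n_2}{n_1}\rho^k+O(\delta r),\\
n_3\log|\beta|-n_4\log\alpha&=\rho^{n_4}+O(\delta r).
\end{align*}
We eliminate $\log|\beta|$ and obtain
\[
\frac{n_2n_4-n_3^2}{n_2}\log\alpha=\frac{n_3}{n_1}\rho^k-\rho^{n_4}+O(\delta r).
\]
The right hand side is $O(\delta)$. Whether or not $k=n_4$, its absolute value is at least $r/n_1-O(\delta r)>0$. But the left hand side is either zero or at least $1/M$ in absolute value. This is a contradiction.
\end{proof}

\section{A $p$-adic expansion of $A$}\label{sec:padic}

In the last two sections we work with infinite sequences, suppress their index, and pass to subsequences freely. Constants, including implied ones, may depend on the sequence.

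\begin{lemma}\label{lem:padic}
Fix a prime $p$ and integers $n_1>n_2>n_3\geq1$ with $\gcd(n_1,n_2,n_3)=1$. Let $(A,B)$ run through a sequence of admissible pairs for which
\[
U=V_{n_1}-V_{n_2}\qquad\text{and}\qquad W=V_{n_2}-V_{n_3}\neq0
\]
tend to $0$ in $\Q_p$. Then there are an algebraic number $A_0\in\Q_p$ and an integer $\mu$ with $1\leq\mu\leq\max\{2,n_3\}$ such that the following holds on a subsequence.
\begin{itemize}
\item[(a)] $|A-A_0|_p\ll\max\{|U|_p,|W|_p\}^{1/\mu}$.
\item[(b)] If also $\nu=U/W$ tends to $0$ in $\Q_p$, then $A=A_0+\omega\Psi(\omega,\nu)$. Here $\omega^\mu=W$, and $\Psi$ is a fixed power series over a number field which converges $p$-adically near the origin.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with an observation:
\begin{equation}\label{eq:amgm}
\text{for $X\neq0$ the numbers $n_1X^{n_1}$, $n_2X^{n_2}$, $n_3X^{n_3}$ are not all equal.}
\end{equation}
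Otherwise $n_2^{k+l}=n_1^ln_3^k$. Since $(k+l)n_2=ln_1+kn_3$, this contradicts the strict inequality between the arithmetic and geometric means.

We view $\alpha$ and $\beta$ as integers of the compositum of the finitely many quadratic extensions of $\Q_p$. By compactness we may assume that $(\alpha,\beta)\to(X_0,Y_0)$. Put $A_0=X_0+Y_0$ and $B_0=X_0Y_0$. Since $\gcd(A,B)=1$, we have $(X_0,Y_0)\neq(0,0)$. The number $v_0=X_0^{n_i}+Y_0^{n_i}$ does not depend on $i$.

\emph{The case $v_0=0$.} Here $(Y_0/X_0)^{n_i}=-1$ for all $i$. Hence $Y_0=-X_0$, all $n_i$ are odd, $A_0=0$ and $B_0\neq0$. For odd $n$, the quotient $V_n/A$ is a polynomial in $A$ and $B$, equal to $n(-B)^{(n-1)/2}$ at $A=0$. So $U=Af(A,B)$ and $W=Ag(A,B)$ with polynomials $f$ and $g$. By \eqref{eq:amgm} they do not both vanish at $(0,B_0)$. This gives (a) with $\mu=1$.

If $\nu\to0$, then $f(0,B_0)=0\neq g(0,B_0)$. As a nonzero root of the binomial $f(0,B)$, the number $B_0$ is algebraic and is a simple root. So $W$ and $\nu=f/g$ are local coordinates at $(0,B_0)$, and $A=W/g$ gives (b).

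\emph{The case $v_0\neq0$.} We regard $U$ and $W$ as polynomials in the two roots $X,Y$. At $(X_0,Y_0)$ we have $X\partial_XU+Y\partial_YU=kv_0\neq0$, so the curve $U=0$ is smooth there. Let $\mu$ be the order of vanishing of $W$ on this curve at this point. We claim that $\mu\leq\max\{2,n_3\}$.

If $Y_0=0$, then $Y$ is a local parameter on the curve and $X-X_0=O(Y^{n_2})$. So $W=-Y^{n_3}+O(Y^{n_2})$ and $\mu=n_3$. The case $X_0=0$ is symmetric.

Now let $X_0Y_0\neq0$ and suppose that $\mu\geq3$. In terms of a local parameter $t$ on the curve write
\[
X=X_0\exp(a_1t+a_2t^2+\cdots),\qquad Y=Y_0\exp(b_1t+b_2t^2+\cdots),
\]
where $(a_1,b_1)\neq(0,0)$. The coefficients of $t$ and $t^2$ in $X^n+Y^n$ are
\[
v_1=n(a_1X_0^n+b_1Y_0^n),\qquad v_2=n(a_2X_0^n+b_2Y_0^n)+\frac{n^2}2(a_1^2X_0^n+b_1^2Y_0^n),
\]
and they are the same for $n=n_1,n_2,n_3$. If $a_1=b_1$, then $v_1=na_1v_0$ would depend on $n$. So $a_1\neq b_1$, and for these three values of $n$ we have
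\[
nX_0^n=\frac{v_1-nb_1v_0}{a_1-b_1},\qquad nY_0^n=\frac{na_1v_0-v_1}{a_1-b_1}.
\]
Inserting this expresses $v_2$ as a polynomial of degree at most $2$ in $n$, in which $n^2$ has the coefficient $-a_1b_1v_0/2$. The polynomial takes the same value three times, so $a_1b_1=0$. Then $nX_0^n$ or $nY_0^n$ is independent of $n$, contrary to \eqref{eq:amgm}. This proves the claim.

In particular $(X_0,Y_0)$ is an isolated zero of $(U,W)$, so it is algebraic. We can choose analytic local coordinates $(U,\xi)$ at this point, defined over a number field, such that $W=\xi^\mu+U\Phi(U,\xi)$ with a convergent power series $\Phi$. Since $A-A_0$ is a power series in $U$ and $\xi$ without constant term, (a) follows. If $\nu\to0$, put $\omega=\xi(1-\nu\Phi(U,\xi))^{-1/\mu}$. Then $\omega^\mu=W$ and $U=\nu\omega^\mu$. The quotient $\xi'=\xi/\omega$ tends to $1$ and satisfies
\[
\xi'^\mu=1-\nu\Phi(\nu\omega^\mu,\omega\xi').
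\]
By the implicit function theorem, $\xi'$ is a convergent power series in $\omega$ and $\nu$. This gives (b).
\end{proof}

\section{Proof of Theorem \ref{th:finite}}\label{sec:finite}

Suppose that there is an infinite sequence of distinct quadruples as in the theorem, and choose three solutions for each. Then $T\to\infty$ by Proposition \ref{prop:M}. By Proposition \ref{prop:theta} we may assume that $n_1,n_2,n_3$ are constant. Since $b\ll\alpha^{n_2}$, we have $\alpha\to\infty$.

Let $d=\gcd(n_1,n_2,n_3)$. The pair $(V_d,B^d)$ has the roots $\alpha^d$ and $\beta^d$. It is admissible, because $V_d\equiv A^d\pmod B$, and eventually $|B^d|<V_d^{2-\epsilon/2}$. Replacing $(A,B)$ by this pair, we may assume that $d=1$. We may also assume that (I) holds throughout or that (II) holds throughout.

By \eqref{eq:L1} we have $|\alpha-y|\ll\alpha\gamma^{-3}+1$. Together with Lemma \ref{lem:gamma} and Proposition \ref{prop:theta} this shows that, for some $\eta>0$,
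\begin{equation}\label{eq:asym}
A\sim\alpha\sim y\to\infty,\qquad y^\eta\ll|\beta|\ll y^{1-\eta},\qquad A-y\sim\beta .
\end{equation}

\subsection{Sums of monomials}

By a \emph{monomial} we mean a sequence $\kappa b^r$, where $\kappa\neq0$ is a real algebraic constant and $r$ runs through rational numbers with bounded denominators and $|r|\log b\ll\log y$. On a subsequence, every monomial is a constant multiple of a monomial whose values are rational $S$-units.

For fixed $N$, a compact subset of $(0,\infty)$ contains only finitely many numbers $b^{i/N}$ with integers $b\geq2$ and $i$. So on a subsequence a monomial is constant, or its absolute value tends to $0$ or $\infty$. After collecting proportional terms, a finite sum of monomials is therefore either zero or has a \emph{reduced form} $w_1+w_2+\cdots$. Here $w_{i+1}=o(w_i)$, and each $w_i$ is a constant multiple of one of the given monomials.

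The next lemma is a simple variant of the argument of \cite{CZ}.

\begin{lemma}\label{lem:sum}
Let $\mathbf u=(u_1,\dots,u_q)$ consist of monomials whose values are rational $S$-units. For $v\in S\cup\{\infty\}$ let $L_v$ be a fixed linear form with algebraic coefficients in $\overline{\Q}_v$. Assume that
\[
\prod_{v\in S\cup\{\infty\}}|A-L_v(\mathbf u)|_v\ll y^{-\eta'}
\]
for some $\eta'>0$. Then, on a subsequence, $A$ is a linear combination of the $u_i$ with constant rational coefficients. Its reduced form is $y+w_2+\cdots$ with $w_2\sim\beta$, and $y$ is an integer.
\end{lemma}

\begin{proof}
After collecting proportional $u_i$ we may assume that $u_{i+1}=o(u_i)$. We apply Lemma \ref{lem:subspace} to the points $(A,\mathbf u)$, with the forms $X_0-L_v(X_1,\dots,X_q)$, $X_1,\dots,X_q$. This is possible because $\prod_v|u_i|_v=1$ and the points have height $y^{O(1)}$. On a subsequence we get a fixed nontrivial linear relation over $\Q$. It involves $A$, since $u_{i+1}=o(u_i)$. Let $w_1+w_2+\cdots$ be the reduced form of $A$. By \eqref{eq:asym} the monomial $w_1/y$ tends to $1$. So $w_1=y$ and $w_2\sim A-y\sim\beta$. Finally, $y=w_1$ is rational and is an algebraic integer.
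\end{proof}

In the applications, the forms $L_v$ which we do not specify are zero.

\subsection{Case (II)}

Here $|U|_2\leq|W|_2=y^{-n_2}$. Since $\mu\leq n_2$, Lemma \ref{lem:padic}(a) gives $|A-A_0|_2\ll1/y$. Therefore $|A-y|\cdot|A-A_0|_2\ll y^{-\eta}$. By Lemma \ref{lem:sum}, $A$ is a linear combination of $y$ and $1$, so $w_2$ is constant. This contradicts $w_2\sim\beta$.

\subsection{Case (I): restricting the indices}

From now on (I) holds. Write $x=b^{m_3}$. By Lemma \ref{lem:I} and Proposition \ref{prop:theta},
\begin{equation}\label{eq:asymI}
\beta^{n_2}\sim c=V_{n_3}-x,\qquad y-\alpha\sim\frac{\beta^{n_1}}{n_1y^{n_1-1}},\qquad x\ll|\beta|^{n_2}.
\end{equation}
Put $P=\alpha/y$, $Q=\beta/y$ and $\tau=x/y^{n_3}$. The three equations take the form
\begin{equation}\label{eq:system}
\begin{gathered}
P^{n_1}+Q^{n_1}=1+Cy^{-k-l},\qquad P^{n_2}+Q^{n_2}=1+Cy^{-l},\\
C=P^{n_3}+Q^{n_3}-\tau .
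\end{gathered}
\end{equation}

\begin{lemma}\label{lem:shape}
On a subsequence, $y$ is an integer, $A$ is a sum of monomials which are all $\gg1$ in absolute value, and
\begin{equation}\label{eq:x}
x\ll\min\{|\beta|,\,y/|\beta|\}^\mu\qquad\text{with }1\leq\mu\leq\max\{2,n_3\}.
\end{equation}
Moreover, either $\log x=o(\log y)$, or there are integers $z\to\infty$, a constant $x_0$ and a fixed polynomial $\mathcal A\in\Q[Z]$ such that $x=x_0z^\mu$, $A=\mathcal A(z)$, and $y$ is the leading term of $\mathcal A(z)$.
\end{lemma}

\begin{proof}
We may assume that $\log x=o(\log y)$ or $\log x\gg\log y$.

In the first case \eqref{eq:x} holds with $\mu=1$ by \eqref{eq:asym}. Put $t=y^{-1/n_2}$ and write $P=1+t^{ln_1}P_1$, $Q=t^lQ_1$. By \eqref{eq:asymI} we may assume that $Q_1\to\pm1$ and that $P_1$ converges. Subtract $1$ from the first two equations in \eqref{eq:system}, and divide them by $t^{ln_1}$ and $t^{ln_2}$ respectively. Since $n_2(k+l)-ln_1=kn_3>0$, we get two polynomial equations in $P_1,Q_1,t,\tau$, which for $t=\tau=0$ read
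\[
n_1P_1+Q_1^{n_1}=0,\qquad Q_1^{n_2}=1 .
\]
By the implicit function theorem, $P_1$ and $Q_1$ are convergent power series in $t$ and $\tau$ with rational coefficients. In $A=y(P+Q)$, the terms involving $\tau$ contribute $O(yt^l\tau)=O(xy^{-1/2})$. So $A$ differs from a fixed rational linear combination of $1,t^{-1},\dots,t^{-n_2}$ by $O(t+y^{-1/3})$. Lemma \ref{lem:sum}, with this combination as $L_\infty$, gives the remaining claims.

In the second case choose $p\in S$ with $|b|_p\leq b^{-1/|S|}$ on a subsequence. Put $\chi=y^{n_2}/x=b^{m_2-m_3}$ and $\chi'=b^{m_1-m_3}$. By \eqref{eq:asym} and \eqref{eq:asymI} we have $\chi\gg y^\eta$. So $|x|_p$, $|\chi|_p$ and $|\chi'|_p$ are bounded by a fixed negative power of $y$. Since
\[
W=-x(1-\chi),\qquad U/W=(\chi-\chi')/(1-\chi),
\]
Lemma \ref{lem:padic}(b) applies. On a subsequence $x=x_0z^\mu$, where $x_0$ is constant and $z$ is a positive integer and an $S$-unit. Also $\omega$ is a constant multiple of $z(1-\chi)^{1/\mu}$. Hence
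\[
A=A_0+z\Psi_1(z,\chi,\chi')
\]
with a $p$-adically convergent power series $\Psi_1$ over a number field. Truncate the series so that the error has $p$-adic absolute value $O(y^{-2})$, and take the truncation as $L_p$. Since $|A|\ll y$, Lemma \ref{lem:sum} applies.

Each monomial in the truncation is a power of $z$ or is at least $z\chi$. We have $z\chi\asymp y^{n_2/\mu}\chi^{1-1/\mu}$. Since $\mu<n_2$ or $\mu=n_2=2$, it follows that $z\chi/y\to\infty$. All terms of the reduced form of $A$ are $O(y)$, so only powers of $z$ occur in it. Thus $A=\mathcal A(z)$, with leading term $y\asymp z^i$, and the next term has size $|\beta|\asymp z^{i'}$. Here $i>i'\geq1$, which gives \eqref{eq:x}.
\end{proof}

If $n_2\geq3$, then $\mu<n_2$, so $x=o(|\beta|^{n_2})$ and $\beta^{n_2}\sim y^{n_3}$ by \eqref{eq:asymI}. If $n_2=2$, then $\beta^2\sim A-x<A$. In both cases $|\beta|^{n_2}\leq(1+o(1))y^{n_3}$. Since $y$ is an integer, $s=(y-\alpha)(y-\beta)$ is a nonzero integer, and \eqref{eq:asymI} gives
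\[
1\leq|s|\sim\frac{|\beta|^{n_1}}{n_1y^{n_1-2}}\leq\frac{1+o(1)}{n_1}\,y^{2-ln_1/n_2}.
\]
Hence $ln_1<2n_2$. This means that
\[
(n_1,n_2,n_3)=(n+k,\,n,\,n-1)\qquad\text{with }1\leq k\leq n-1 .
\]

\subsection{The case $n=2$}

Now the indices are $3,2,1$. Put $u=A-y\sim\beta$. Then $B=yu+s$ and
\[
c=A-x=u^2-2s=u^3-3As .
\]
Eliminating $A$ gives $(u-3s-1)u^2=s(3x-6s-2)$. If $x=o(u)$, then $y\sim u^2$ and $s\sim u/3$. The integer $u-3s-1$ then tends to $-2/3$, which is absurd.

So we may assume that $x\gg|u|$, and the second alternative of Lemma \ref{lem:shape} holds. The identity $2V_3=3V_1V_2-V_1^3$ becomes
\[
A(A-1)(A-2)+(3A-2)x=(3A-2y)y^2 .
\]
This holds for infinitely many $z$, hence as an identity of polynomials in $z$. The equation $\phi(\phi-1)(\phi-2)+(3\phi-2)x=0$ has three roots in $\Q[[x]]$, namely
\[
x-\tfrac12x^3+\cdots,\qquad1+x+3x^2+10x^3+\cdots,\qquad2-2x-3x^2-\tfrac{19}2x^3+\cdots .
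\]
Their constant terms are distinct, so $\mathcal A(z)$ is congruent to one of them modulo $y^2$ in $\Q[[z]]$. Since $y$ is the leading term of $\mathcal A(z)$, it follows that $A$, $y$ and $u$ are polynomials in $x$. As $x\gg|u|\to\infty$, the polynomial $u$ has degree $1$. As $A-x\sim u^2$, the polynomials $A$ and $y$ have degree $2$. So one of the three series agrees with a quadratic polynomial modulo $x^4$. This is false.

\subsection{The case $n\geq3$}

We have $Q^n\sim1/y$. So we may assume that $Q\sim t$, where $t$ is a real $n$-th root of $1/y$ of constant sign. By \eqref{eq:x} we have $x=O(|t|^{1-n})$. Since $(n-1)^2\geq2n-2\geq n+k-1$, it follows that
\[
\tau=xt^{n(n-1)}=O(t^{n+k-1}).
\]
Put $\theta=n/(n+k)$. The first equation in \eqref{eq:system} gives
\[
P=1-\frac{t^{n+k}}{n+k}(1+o(1)),\qquad P^n=1-\theta\bigl(Q^{n+k}-Ct^{n(k+1)}\bigr)+O(t^{2n+2k}).
\]
The other two equations then give
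\[
Q^n(1-\theta Q^k)=t^nC(1-\theta t^{nk})+O(t^{2n+2k}),\qquad C=(1+Q^{n-1})\bigl(1-\tau+O(t^{n+k})\bigr).
\]
Let
\[
F(X)=X(1-\theta X^k)^{1/n}(1+X^{n-1})^{-1/n},
\]
and let $G(X)=X+\cdots$ be the inverse power series. Taking $n$-th roots, we get
\[
F(Q)=t-\frac{t\tau}n-\frac{t^{nk+1}}{n+k}+O(t^{n+k+1}).
\]
Both $t\tau$ and $t^{nk+1}$ are $O(t^{n+k})$, so
\[
Q=G(t)-\frac{t\tau}n-\frac{t^{nk+1}}{n+k}+O(t^{n+k+1}).
\]
In particular $Q=t+O(t^2)$, and therefore $P=1-t^{n+k}/(n+k)+O(t^{n+k+1})$. Define rational numbers $a_i$ by
\[
t^{-n}(1+G(t))-\frac{t^k+t^{n(k-1)+1}}{n+k}=\sum_{i\geq-n}a_it^i .
\]
From $A=t^{-n}(P+Q)$ we obtain
\[
A-\sum_{i=-n}^0a_it^i=\sum_{i=1}^ka_it^i-\frac1nxt^{(n-1)^2}+O(t^{k+1}).
\]
The right hand side tends to $0$, because $xt^{(n-1)^2}=O(t^{(n-1)(n-2)})$. By Lemma \ref{lem:shape}, the left hand side is a sum of monomials which are $\gg1$ in absolute value. Hence it vanishes on a subsequence, and there
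\begin{equation}\label{eq:tail}
\sum_{i=1}^ka_it^i=\frac1nxt^{(n-1)^2}+O(t^{k+1}).
\end{equation}

We claim that $a_k\neq0$. By Lagrange's inversion formula, the coefficient of $t^{n+k}$ in $G(t)$ is $g/(n+k)$, where $g$ is the coefficient of $X^{n+k-1}$ in
\[
\frac{(1+X^{n-1})^{1/\theta}}{(1-\theta X^k)^{1/\theta}}=\Bigl(1+\frac1\theta X^{n-1}+\binom{1/\theta}2X^{2n-2}+\cdots\Bigr)\sum_{j\geq0}e_jX^{jk},\quad e_j=\prod_{i=1}^{j-1}\frac{1+i\theta}{1+i}.
\]
All displayed coefficients are positive, $e_0=e_1=1$, and $n+k-1\leq2n-2$. So $g\geq1/\theta>1$. If $k\geq2$, then $(n+k)a_k=g-1>0$.

If $k=1$, then $(n+1)a_1=g-2=e_n-(1-1/n)$. For $n=3$ we have $e_3=35/48\neq2/3$. For $n\geq4$, the product $e_n$ has at least three factors, each at most $(1+\theta)/2$. Therefore
\[
e_n\leq\Bigl(1+\frac1{2n+1}\Bigr)^{-3}<\frac{2n+1}{2n+4}\leq1-\frac1n .
\]
This proves the claim.

If $(n-1)(n-2)>k$, the right hand side of \eqref{eq:tail} is $O(t^{k+1})$, which contradicts $a_k\neq0$. The only other possibility is $(n,k)=(3,2)$. Then $G$ is odd, so $a_1=0$, and
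\[
a_2=\frac15\Bigl(\frac45+\frac53+\frac59-1\Bigr)=\frac{91}{225}.
\]
By \eqref{eq:tail}, the monomial $xt^2=xy^{-2/3}$ tends to $91/75$, so it equals $91/75$ on a subsequence. But it is a rational power of $b$, and a rational power of $b$ which exceeds $1$ is an algebraic integer. This contradiction completes the proof of Theorem \ref{th:finite}. \qed

\end{document}
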